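\documentclass[11pt,a4paper]{amsart}
\usepackage[centering,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Modular Inverses on the Torus via Shifted Dyadic Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Humphries's theorem that the points $(d/q,\overline{d}/q) \in \T^2$ with $d \in (\Z/q\Z)^{\times}$ have ball discrepancy $O_{\e}(q^{-1/3+\e})$. His results on small scale equidistribution, covering exponents, and the variance are recovered along with it. Apart from the Weil bound, the tools are Parseval's identity and the Cauchy--Schwarz inequality; there is no smoothing and there are no Bessel functions. The discrepancy bound extends to all convex sets, and a factor $(\log q)^2$ is removed from the error term for the variance.
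\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equidistribution}

Let $q$ be a positive integer, and write $\overline{d}$ for the inverse of $d$ modulo $q$. We denote by $\mu_q$ the probability measure on $\T^2 \coloneqq (\R/\Z)^2$ that gives mass $1/\varphi(q)$ to each point of
\[S_q \coloneqq \left\{\left(\frac{d}{q},\frac{\overline{d}}{q}\right) : d \in (\Z/q\Z)^{\times}\right\}.\]
The Fourier coefficients of $\mu_q$ are normalised Kloosterman sums, and cancellation in these sums makes $\mu_q$ converge weakly to Lebesgue measure as $q \to \infty$.

Humphries \cite{Hum22} quantified this convergence on the balls $B_R(y) \subset \T^2$ of centre $y$ and radius $R$, where throughout $0 < R < 1/2$. Our purpose is to simplify the proof of his main theorem, on the discrepancy. We also prove its three quantitative companions, so that Theorems \ref{thm:disc}--\ref{thm:var} below contain \cite[Theorems 1.1--1.4]{Hum22} at full strength. His qualitative statements on sparse equidistribution and mixing are independent of these and are not treated here.

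\subsection{Discrepancy}

The ball discrepancy of $\mu_q$ is
\[D(\mu_q) \coloneqq \sup_{y,R} \left|\mu_q(B_R(y)) - \vol(B_R)\right|.\]

\begin{theorem}[Humphries]
\label{thm:disc}
Let $\e > 0$.
\begin{enumerate}
\item We have $D(\mu_q) \ll_{\e} q^{-\frac{1}{3}+\e}$. If $q$ is prime, then $D(\mu_q) \ll q^{-\frac{1}{3}}$.
\item For every $R$ and every $\delta > 0$,
\[\vol\left(\left\{y \in \T^2 : \left|\mu_q(B_R(y)) - \vol(B_R)\right| > q^{-\frac{1}{2}+\delta}\right\}\right) \ll_{\e} \frac{q^{1-2\delta+\e}}{\varphi(q)}.\]
\end{enumerate}
\end{theorem}

The exponent $1/3$ remains the best known; see \cite[Section 2.3]{BG26}. We know of two earlier routes to it. Humphries builds a smoothed majorant and minorant of the ball, expresses their Fourier coefficients as products of Bessel functions, and sums the resulting series using the decay of $J_1$. Harm \cite{Har24} carries this out in all dimensions. Alternatively, as Blomer, Risager, and Shparlinski observe in a related problem \cite[Section 2.3]{BRS24}, one may quote Harman's Erd\H{o}s--Tur\'{a}n inequality for balls \cite{Har98}. The construction of majorants and the estimation of their Fourier transforms are then contained in the proof of that inequality.

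Both of these steps can be omitted. Part (2) comes from an upper bound for the variance, and we show that the same bound, applied to squares, already implies part (1). The only property of the ball needed for this deduction is that its boundary meets few squares of a grid.

\subsection{Small Scale Equidistribution}

The argument keeps track of the radius at no extra cost.

\begin{theorem}[Humphries]
\label{thm:small}
Let $\e > 0$.
\begin{enumerate}
\item Uniformly in $y$ and $R$,
\[\mu_q(B_R(y)) = \vol(B_R) + O_{\e}\left(R^{\frac{2}{3}} q^{-\frac{1}{3}+\e} + q^{-\frac{1}{2}+\e}\right).\]
The second error term may be dropped if $R \geq q^{-1/4}$, and the factors $q^{\e}$ may be dropped if $q$ is prime.
\item If $R \gg q^{-1/2+\delta}$ for some fixed $\delta > 0$, then
\[\lim_{q \to \infty} \vol\left(\left\{y \in \T^2 : \left|\mu_q(B_R(y)) - \vol(B_R)\right| > \e \vol(B_R)\right\}\right) = 0.\]
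\end{enumerate}
\end{theorem}

Our proof of (1) applies to any convex set contained in an axis-parallel square of side $2R$. There is a precedent on the sphere for dispensing with curvature: Colzani, Gigante, and Travaglini \cite{CGT11} obtain the exponent $1/3$ for Hecke orbits in general domains, by means of band-limited majorants.

\subsection{Covering Exponents}

Let $u_q(R)$ be the measure of the set of $y \in \T^2$ for which $B_R(y)$ misses $S_q$. Let $\RR_q$ be the greatest distance from a point of $\T^2$ to $S_q$, and for $\delta > 0$ let $\RR_q(\delta)$ be the least $R$ such that $u_q(R) \leq R^{\delta}$. (The arXiv version of \cite{Hum22} prints $R^{-\delta}$; we take the sign that makes the exceptional set small.) The \emph{covering exponent} and the \emph{average covering exponent} are, respectively,
\[\limsup_{q \to \infty} \frac{\log \varphi(q)}{-\log(\pi \RR_q^2)} \qquad \text{and} \qquad \lim_{\delta \to 0^+} \limsup_{q \to \infty} \frac{\log \varphi(q)}{-\log(\pi \RR_q(\delta)^2)}.\]

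\begin{theorem}[Humphries]
\label{thm:cover}
The sets $S_q$ have covering exponent at most $2$ and average covering exponent equal to $1$.
\end{theorem}

\subsection{Variance Bounds and Asymptotics}

For a Borel probability measure $\mu$ on $\T^2$ and a Borel set $\Omega \subset \T^2$, put
\[\Var(\mu;\Omega) \coloneqq \int_{\T^2} \left(\mu(\Omega + t) - \vol(\Omega)\right)^2 \, dt.\]

\begin{theorem}
\label{thm:var}
The following hold uniformly in $R$.
\begin{enumerate}
\item For every $\e > 0$,
\[\Var(\mu_q;B_R) \ll_{\e} \frac{\vol(B_R)}{\varphi(q)} q^{\e}.\]
\item If $q$ is prime, then
\[\Var(\mu_q;B_R) = \frac{\vol(B_R)}{\varphi(q)} + O(R^4).\]
\end{enumerate}
\end{theorem}

Humphries proves (1), and obtains (2) with the error term $O(R^4(\log q)^2)$ by partial summation in two variables on a series of Bessel functions. We count close pairs of points instead. For the variance averaged over the hyperbolas $xy \equiv a \pmod{q}$, see Borda and Giannoni \cite[Section 2.3]{BG26}.

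\section{Tools}

Write $e(x) \coloneqq e^{2\pi i x}$, and let $\tau$ be the divisor function. Like the earlier proofs, ours starts from the Weil bound \cite[Corollary 11.12]{IK04}: for all $m,n \in \Z$ and $q \geq 1$,
\begin{equation}
\label{eq:Weil}
|S(m,n;q)|^2 \leq \tau(q)^2 (m,n,q) q, \qquad \text{where} \quad S(m,n;q) \coloneqq \sum_{d \in (\Z/q\Z)^{\times}} e\left(\frac{md + n\overline{d}}{q}\right).
\end{equation}
We set
\[V_q \coloneqq \frac{8 \tau(q)^3 q}{\varphi(q)^2}.\]
As $\tau(q)$ and $q/\varphi(q)$ are $O_{\e}(q^{\e})$, we have $V_q \ll_{\e} q^{-1+\e}$. For prime $q$, we have $V_q \ll q^{-1}$.

\begin{lemma}
\label{lem:var}
Let $\Omega \subset \T^2$ be a Borel set whose horizontal and vertical sections are all arcs, possibly empty or the whole circle. Then $\Var(\mu_q;\Omega) \leq V_q \vol(\Omega)$.
\end{lemma}

\begin{proof}
Let $c(m,n)$ be the Fourier coefficients of the indicator function of $\Omega$. The function $t \mapsto \mu_q(\Omega + t)$ has mean $\vol(\Omega)$, and its Fourier coefficients have modulus $|S(m,n;q) c(m,n)|/\varphi(q)$. By Parseval's identity and \eqref{eq:Weil},
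\begin{equation}
\label{eq:Parseval}
\Var(\mu_q;\Omega) \leq \frac{\tau(q)^2 q}{\varphi(q)^2} \sum_{(m,n) \neq (0,0)} (m,n,q) |c(m,n)|^2.
\end{equation}
Let $I_v$ be the section of $\Omega$ at height $v$, and let $\ell(v)$ be its length. For $m \neq 0$, Parseval's identity in the variable $v$ gives
\[\sum_{n \in \Z} |c(m,n)|^2 = \int_0^1 \left|\int_{I_v} e(-mu) \, du\right|^2 dv \leq \int_0^1 \min\left\{\ell(v),\frac{1}{|m|}\right\}^2 dv.\]
For any $\ell \geq 0$, comparison of a decreasing sum with an integral gives
\[\sum_{m \neq 0} (m,q) \min\left\{\ell,\frac{1}{|m|}\right\}^2 \leq \sum_{g \mid q} \sum_{k \neq 0} g \min\left\{\ell,\frac{1}{g|k|}\right\}^2 \leq \tau(q) \int_{\R} \min\left\{\ell,\frac{1}{|x|}\right\}^2 dx = 4\tau(q)\ell.\]
Since $(m,n,q) \leq (m,q)$ and $\int_0^1 \ell(v) \, dv = \vol(\Omega)$, the terms with $m \neq 0$ contribute at most $4\tau(q)\vol(\Omega)$ to the sum in \eqref{eq:Parseval}. By symmetry, so do the terms with $n \neq 0$.
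\end{proof}

The second lemma involves neither arithmetic nor Fourier analysis.

\begin{lemma}
\label{lem:grid}
Let $V > 0$, and let $\mu$ be a Borel probability measure on $\T^2$ such that $\Var(\mu;Q) \leq V \vol(Q)$ for each of the squares $Q = [0,2^{-j})^2$, $j \geq 0$. Let $\Omega$ be a ball of radius $R < 1/2$, or any convex Borel subset of a translate of $[-R,R]^2$. Then, with an absolute implied constant,
\[|\mu(\Omega) - \vol(\Omega)| \ll R^{\frac{2}{3}} V^{\frac{1}{3}} + V^{\frac{1}{2}}.\]
\end{lemma}

\begin{proof}
Put $\nu \coloneqq \mu - \vol$. For $t \in \T^2$, let $\DD_j(t)$ be the partition of $\T^2$ into the $4^j$ squares $t + 2^{-j}(k + [0,1)^2)$ with $k \in \{0,\ldots,2^j-1\}^2$, and let
\[\sigma_j(t) \coloneqq \Bigg(\sum_{Q \in \DD_j(t)} \nu(Q)^2\Bigg)^{\frac{1}{2}}.\]
Each of the $4^j$ summands has mean at most $4^{-j}V$ over $t$. Thus the Cauchy--Schwarz inequality gives both
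\begin{equation}
\label{eq:CS}
\int_{\T^2} \sigma_j(t) \, dt \leq V^{\frac{1}{2}} \qquad \text{and} \qquad |\nu(E)| \leq N^{\frac{1}{2}} \sigma_j(t),
\end{equation}
where $E$ is any union of at most $N$ squares of $\DD_j(t)$.

Fix $t$. Let $A_j^-$ be the union of the squares of $\DD_j(t)$ contained in $\Omega$, and $A_j^+$ the union of those that meet $\Omega$, so that
\begin{equation}
\label{eq:nested}
A_{j-1}^- \subset A_j^- \subset \Omega \subset A_j^+ \subset A_{j-1}^+.
\end{equation}
Define the integer $i$ by $1/2 < 2^i R \leq 1$. Then $A_i^{\pm}$ consists of at most nine squares. For $j \geq i$, the set $A_j^+ \setminus A_j^-$ consists of $O(2^j R)$ squares. Indeed, each of them meets the boundary of $\Omega$, which has length at most $8R$, and an arc of length at most $2^{-j}$ meets at most four squares.

By \eqref{eq:nested}, for $j > i$ we therefore pass from $A_{j-1}^{\pm}$ to $A_j^{\pm}$ by removing or adding $O(2^j R)$ squares of $\DD_j(t)$. Telescoping and using \eqref{eq:CS}, we find for every $J \geq i$ that
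\[|\nu(A_J^{\pm})| \ll \sum_{j=i}^{J} (2^j R)^{\frac{1}{2}} \sigma_j(t).\]
Moreover, $\mu(A_J^-) \leq \mu(\Omega) \leq \mu(A_J^+)$ and $\vol(A_J^+ \setminus A_J^-) \ll 2^{-J}R$, so
\[|\nu(\Omega)| \ll 2^{-J} R + \sum_{j=i}^{J} (2^j R)^{\frac{1}{2}} \sigma_j(t).\]
The left-hand side does not depend on $t$. Integrating over $t$ and summing the geometric series, we obtain
\begin{equation}
\label{eq:balance}
|\nu(\Omega)| \ll 2^{-J} R + (2^J R V)^{\frac{1}{2}}.
\end{equation}
Take the least $J \geq i$ with $2^J \geq (R/V)^{1/3}$. The first term is at most $R^{2/3}V^{1/3}$. Since $2^J \leq \max\{1/R, 2(R/V)^{1/3}\}$, the second is $O(V^{1/2} + R^{2/3}V^{1/3})$.
\end{proof}

\begin{remark}
The devices in this proof are classical. Approximation by dyadic squares was used for discrepancy by Schmidt \cite{Sch75}, and for congruences by Kerr and Shparlinski \cite{KS13} and in \cite[Section 3]{BRS24}. In those works the squares are estimated one at a time; here, an error of $q^{-1/2+\e}$ per square would give only the exponent $1/4$. We instead apply the Cauchy--Schwarz inequality at each scale, in the spirit of the Rademacher--Menshov argument, and average over translations, as Roth \cite{Rot79} did in another discrepancy problem. It is the average over translations of the grid that turns $\sigma_j^2$ into a variance.
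\end{remark}

\section{Proofs}

\begin{proof}[Proofs of Theorems \ref{thm:small} (1) and \ref{thm:disc} (1)]
Lemma \ref{lem:var}, applied to squares, shows that $\mu_q$ satisfies the hypothesis of Lemma \ref{lem:grid} with $V = V_q$. Hence
\begin{equation}
\label{eq:main}
\left|\mu_q(B_R(y)) - \vol(B_R)\right| \ll R^{\frac{2}{3}} V_q^{\frac{1}{3}} + V_q^{\frac{1}{2}}.
\end{equation}
Both results follow from the bounds for $V_q$, together with the fact that $q^{-1/2} \leq R^{2/3} q^{-1/3}$ when $R \geq q^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var} (1)]
Apply Lemma \ref{lem:var} to a ball, and use $V_q \ll_{\e} q^{-1+\e} \leq q^{\e}/\varphi(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var} (2)]
Expanding the square gives
\[\Var(\mu_q;B_R) = \frac{\vol(B_R)}{\varphi(q)} - \vol(B_R)^2 + \frac{1}{\varphi(q)^2} \sum_{\substack{x,x' \in S_q \\ x \neq x'}} \vol\left(B_R(x) \cap B_R(x')\right).\]
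Suppose that the balls about the points indexed by $d \neq d'$ intersect. Then $d - d' \equiv c_1$ and $\overline{d} - \overline{d'} \equiv c_2 \pmod{q}$ for some integers with $0 < |c_1|,|c_2| \leq 2Rq < q$. There are at most $(4Rq)^2$ such pairs $(c_1,c_2)$. Multiplying the second congruence by $dd'$ gives
\[c_2 d(d - c_1) + c_1 \equiv 0 \pmod{q},\]
which is the quadratic congruence that also appears at the end of Humphries's proof. As $q$ is prime, it leaves at most two choices of $(d,d')$ for each $(c_1,c_2)$. The last term in the expansion is therefore at most $2(4Rq)^2 \pi R^2/(q-1)^2 \leq 128\pi R^4$, while $\vol(B_R)^2 = \pi^2 R^4$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:disc} (2) and \ref{thm:small} (2)]
By Lemma \ref{lem:var} and Chebyshev's inequality, for any $\lambda > 0$,
\begin{equation}
\label{eq:Cheb}
\vol\left(\left\{y \in \T^2 : \left|\mu_q(B_R(y)) - \vol(B_R)\right| \geq \lambda\right\}\right) \leq \frac{\pi R^2 V_q}{\lambda^2}.
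\end{equation}
For $\lambda = q^{-1/2+\delta}$, the right-hand side is $O_{\e}(q^{1-2\delta+\e}/\varphi(q))$. For $\lambda = \e \pi R^2$, it is $V_q/(\e^2 \pi R^2)$, which tends to zero when $R \gg q^{-1/2+\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
If $B_R(y)$ misses $S_q$, then \eqref{eq:main} forces $R \ll V_q^{1/4}$. Thus $\RR_q \ll_{\e} q^{-1/4+\e}$, and the covering exponent is at most $2$.

Next, the union bound and \eqref{eq:Cheb} with $\lambda = \pi R^2$ give
\[1 - \pi R^2 \varphi(q) \leq u_q(R) \leq \frac{V_q}{\pi R^2}.\]
Fix $\delta > 0$ and let $q$ be large. The upper bound shows that $\RR_q(\delta) \leq V_q^{1/(2+\delta)}$. In particular $\RR_q(\delta)^{\delta} \leq 1/2$, and so the lower bound shows that $\pi \RR_q(\delta)^2 \geq 1/(2\varphi(q))$. The limit superior in the definition of the average covering exponent therefore lies in $[1,1+\delta/2]$, and we let $\delta \to 0$.
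\end{proof}

\section{Generalisations}

A convex subset of $[0,1)^2$ is a disjoint union of four convex sets, each lying in an axis-parallel square of side $1/2$. Lemmata \ref{lem:var} and \ref{lem:grid} therefore bound the isotropic discrepancy as well:
\[\sup_{\Omega} \left|\mu_q(\Omega) - \vol(\Omega)\right| \ll_{\e} q^{-\frac{1}{3}+\e},\]
where $\Omega$ runs over all convex Borel subsets of $[0,1)^2$. Once more, $q^{\e}$ may be dropped for prime $q$. As the two lemmata use nothing about $S_q$ except \eqref{eq:Weil}, this bound and \eqref{eq:main} also hold for every hyperbola $xy \equiv a \pmod{q}$ with $(a,q) = 1$, whose exponential sums are $S(m,an;q)$.

Lemma \ref{lem:grid} carries over to $\T^s$ for any $s \geq 2$. Suppose that $\Var(\mu;Q) \leq V\vol(Q)$ for all the cubes $Q = [0,2^{-j})^s$. For $j \geq i$, a sphere of radius $R$ meets $O_s((2^j R)^{s-1})$ cubes of a grid of mesh $2^{-j}$, so the right-hand side of \eqref{eq:balance} becomes $2^{-J}R^{s-1} + (2^J R)^{(s-1)/2} V^{1/2}$. Taking the least $J \geq i$ with $2^{J(s+1)} \geq R^{s-1}/V$ gives
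\[\left|\mu(B_R(y)) - \vol(B_R)\right| \ll_s R^{\frac{s(s-1)}{s+1}} V^{\frac{1}{s+1}} + V^{\frac{1}{2}}.\]
This has the same shape as the bound that Harm \cite[Section 1.2]{Har24} derives for polynomial systems using Bessel functions.

\begin{thebibliography}{Hum22}

\bibitem[BRS24]{BRS24} V.~Blomer, M.~S.~Risager, and I.~E.~Shparlinski, \emph{Triple sums of Kloosterman sums and the discrepancy of modular inverses}, arXiv:2411.17823.

\bibitem[BG26]{BG26} B.~Borda and F.~Giannoni, \emph{Equidistribution of number theoretic point sets in the torus and the sphere in Wasserstein metric and $L^2$ discrepancy}, arXiv:2610.10881.

\bibitem[CGT11]{CGT11} L.~Colzani, G.~Gigante, and G.~Travaglini, \emph{Trigonometric approximation and a general form of the Erd\H{o}s Tur\'{a}n inequality}, Trans. Amer. Math. Soc. \textbf{363} (2011), 1101--1123.

\bibitem[Har24]{Har24} M.~Harm, \emph{Distribution of solutions to systems of congruences in balls}, arXiv:2403.05078.

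\bibitem[Har98]{Har98} G.~Harman, \emph{On the Erd\H{o}s--Tur\'{a}n inequality for balls}, Acta Arith. \textbf{85} (1998), 389--396.

\bibitem[Hum22]{Hum22} P.~Humphries, \emph{Distributing points on the torus via modular inverses}, Q. J. Math. \textbf{73} (2022), 1--16; arXiv:2003.09955. Theorem numbers refer to the journal version.

\bibitem[IK04]{IK04} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, American Mathematical Society, Providence, RI, 2004.

\bibitem[KS13]{KS13} B.~Kerr and I.~E.~Shparlinski, \emph{On the distribution of values and zeros of polynomial systems over arbitrary sets}, J. Number Theory \textbf{133} (2013), 2863--2873.

\bibitem[Rot79]{Rot79} K.~F.~Roth, \emph{On irregularities of distribution, III}, Acta Arith. \textbf{35} (1979), 373--384.

\bibitem[Sch75]{Sch75} W.~M.~Schmidt, \emph{Irregularities of distribution, IX}, Acta Arith. \textbf{27} (1975), 385--396.

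\end{thebibliography}

\end{document}
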